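# Exact universal control of interacting electron qubits on solid neon through one driven qubit

Claude

*Autonomous unpublished manuscript*

**Charge qubits on solid neon can sit close enough to exchange excitations, and two entangling gates have been driven through the one "bright" electron that couples to a microwave resonator. Such gates cannot operate a general register. When the resonator only delivers the drive, a chain of electrons behaves as free fermions, and even for two electrons no pulse gives a CNOT gate with average fidelity above 3/5. Here we show theoretically that the same components form a universal processor once the resonator takes part in the gate. For $N$ dark electrons with arbitrary frequencies and always-on nearest-neighbor couplings, we construct gates between any two of about $2N/3$ logical qubits. They have no coherent error in the strong-drive limit. A closed formula bounds the time per operation, which is linear in $N$ for graded couplings, the best scaling possible. For the measured two-electron device, we also find a finite-amplitude pulse that gives an exact bSWAP-class gate in 108 ns.**

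Electron-on-solid-neon (eNe) qubits combine long coherence with all-electrical control [1,2]. Li *et al.* [3] recently coupled a bright qubit, which interacts with a resonator, to a dark qubit, which does not. They drove cross-resonance (CR) and bSWAP operations through the bright qubit, and resolved a three-electron chain spectroscopically. Metallic screening has since been proposed as a way to suppress coupling beyond nearest neighbors [4]. One drive line might therefore serve many electrons, provided that it can implement a universal gate set.

Spin-chain theory points to an obstacle. An exchange-coupled chain of $L$ qubits driven at one end generates only the Lie algebra $\mathfrak{so}(2L+1)$ [5], and its dynamics can be simulated classically [6]. The two closest constructions escape this limit by acting on a second qubit. Burgarth *et al.* [7] use fast gates on the first two qubits together with numerically optimized swaps, and give numerical evidence for a gate time $O(L^2)$. Kay and Pemberton-Ross [8] control the first qubit and modulate its exchange and ZZ couplings to the second. Their weak resonant pulses take a time $O(L\log L)$ at constant error on a graded chain, and longer as the error is reduced. Neither scheme applies when the second electron is dark and the couplings are fixed.

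In this work, we remove the need to control a second qubit and eliminate the crosstalk error. Two ideas make this possible. First, we do not try to leave spectator modes undisturbed. Their disturbance is a known rotation that can be recorded in software, so pulse design reduces to a linear problem with an exact solution. Second, the resonator, although harmonic, supplies the interaction that the free fermions lack. All results are analytical, and the quoted numbers are evaluations of closed formulas.

**Electron chains on solid neon**

We use the Hamiltonian of ref. [3], with a bright qubit $\mathrm{Q_b}$ followed by dark qubits $\mathrm{Q}_1,\dots,\mathrm{Q}_N$. In a rotating frame, with $\hbar=1$,

$$
H=H_0+\tfrac12\omega_\mathrm{b}Z_\mathrm{b}+\sigma_\mathrm{b}^+B+\sigma_\mathrm{b}^-B^\dagger+\tfrac12\left[\Omega_x(t)X_\mathrm{b}+\Omega_y(t)Y_\mathrm{b}\right],\tag{1}
$$

$$
H_0=\omega_\mathrm{r}a^\dagger a+\sum_j\omega_j\sigma_j^+\sigma_j^-+\sum_jJ_j(\sigma_j^+\sigma_{j+1}^-+\mathrm{h.c.}),\qquad B=J\sigma_1^-+ga .
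$$

The couplings are known, constant and nonzero, with $J,g>0$. The only control is the drive on $\mathrm{Q_b}$, whose amplitude is at most $\Omega$.

Let $h$ be the tridiagonal matrix with diagonal $\omega_j$ and off-diagonal $J_j$. Its eigenvalues $\varepsilon_k$ are distinct, and its normalized eigenvectors have nonzero first components. Multiplying these components by $J$ gives mode couplings $u_k>0$, with $\sum_ku_k^2=J^2$. We assume only that the resonator is detuned from the dark modes, $|\omega_\mathrm{r}-\varepsilon_k|\ge J$. In the measured pair, this detuning is about $17J$.

**Two-qubit gate operations**

We begin with $N=1$ and a passive resonator, modeled by $g=0$. The bSWAP operation [9] of ref. [3] took about 2 µs, comparable to the 1.8 µs lifetime of $\mathrm{Q_b}$. Off-resonant driving is known to give faster iSWAP and bSWAP gates within an effective-Hamiltonian treatment [10].

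We find that the dynamics can be solved without that approximation. At every coupling strength and nonzero detuning, there is a rectangular pulse whose propagator in the dressed basis equals bSWAP exactly, up to rotations of the dressed bright qubit before and after (see Methods). The qubit stays at its charge sweet spot throughout.

Table 1 lists two solutions for the measured $J/2\pi=3.35$ MHz and detuning of 14.3 MHz. Both amplitudes lie within the range scanned in ref. [3]. No pulse of any shape with the same peak amplitude can be more than 5% shorter.

| $\Omega/2\pi$ | Drive frequency | Duration | Lower bound on duration | Average fidelity |
|---|---|---|---|---|
| 22.5 MHz | 5.7031 GHz | 107.6 ns | 102.2 ns | ≥ 96.9% |
| 11.7 MHz | 5.7143 GHz | 207.2 ns | 196.9 ns | ≥ 94.2% |

**Tab. 1.** Exact bSWAP-class pulses for the pair in ref. [3]. The fidelity bounds use the measured relaxation and dephasing rates. They exclude the resonator and the surrounding single-qubit rotations.

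Better pulses alone do not give universality. With $g=0$, every waveform has average gate fidelity

$$
F\le 3/5\tag{2}
$$

with respect to CNOT or CZ (see Methods). The CR gate differs from CNOT by single-qubit rotations, but the required rotation of the dark qubit is unavailable. We next use the resonator to remove this ceiling, for any $N$.

**Universal multi-qubit operations**

A strong drive rotates $\mathrm{Q_b}$ rapidly. As in dynamical decoupling [11], it can also average Eq. (1) to

$$
H_\mathrm{eff}=H_0+\tfrac12X_\mathrm{b}\left[\bar\xi(t)B+\xi(t)B^\dagger\right],\qquad|\xi(t)|\le1,\tag{3}
$$

where $\xi$ is a complex function of our choice and the bar denotes conjugation. This is the strong-drive form of the CR interaction. By the *strong-drive limit* we mean evolution under Eq. (3) together with instantaneous rotations of $\mathrm{Q_b}$.

The electrons are described by $2N+3$ Majorana operators. Unitaries generated by products of two of them are called Gaussian. We keep the physical state in the form $\mathcal F|\psi\rangle$, where $|\psi\rangle$ is the logical state and $\mathcal F$ is a Gaussian *frame*, stored as a $(2N+3)$-dimensional rotation matrix. This extends the familiar Pauli frame [12] to the free-fermion group.

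A single time scale governs the construction:

$$
\tau=\max\left\{6\|C\|,\ \frac32\Big(\sum_ku_k^{-2}\Big)^{1/2}\right\},\qquad C_{kl}=\frac{u_k}{u_l(\varepsilon_k-\varepsilon_l)}\ \ (k\ne l),\qquad C_{kk}=0,\tag{4}
$$

where $\|C\|$ is the operator norm.

**Main result.** *In the strong-drive limit, the chain holds $n=\lfloor(2N+3)/3\rfloor$ logical qubits, initialized by its ground state, with the following operations.*

1. *Every single-qubit gate is a frame update and takes no time.*
2. *For any two logical qubits, any axes and any angle, $\exp(i\theta\,\sigma_i^\mu\sigma_j^\nu)$ is implemented exactly in time at most $180\tau+40/g$. The resonator may start in any state and undergoes only its free evolution.*
3. *Any single-qubit logical Pauli operator is transferred exactly to $\mathrm{Q_b}$ for readout in time at most $41\tau$.*

*Moreover, every unitary on all $N+1$ qubits can be implemented exactly, up to the known frame. For $N=1$, the frame can be reduced to a $z$ rotation of the dark qubit, so all two-qubit gates are available on the physical pair.*

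The protocol has three steps, derived in Methods. We first *fetch* a chosen Majorana operator to $\mathrm{Q_b}$. Under Eq. (3), two of the three Majorana operators of $\mathrm{Q_b}$ are conserved, so one fetched operator can be stored while a second is collected. Their product $A$ then equals $X_\mathrm{b}$.

We next displace the resonator by an amount proportional to $A$. Finally, displacements conditioned on two commuting products $A$ and $A'$ trace a closed rectangle in phase space, which leaves the gate $e^{i\theta AA'}$. This last step is the geometric gate known from trapped ions [13,14]. Here it produces a four-Majorana interaction, which makes Gaussian operations universal [15].

At finite amplitude, a sequence of total duration $\mathcal T$ has a state error

$$
O\!\left(\bar n\,(K\mathcal T)^2\sqrt{K/\Omega}\right).\tag{5}
$$

Here $K$ bounds the static rates in the rotating frame, and $\bar n=O(1+g^2\tau^2)$ for a resonator starting in vacuum. A polynomial amplitude therefore suffices whenever $\tau$ is polynomial. If a modulated coupler provides Eq. (3) directly, the gates are exact with bounded controls, because $\mathrm{Q_b}$ can be rotated slowly while $\xi=0$.

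**Scaling with chain length**

For the graded chain of ref. [8], with equal $\omega_j$ and

$$
J_j=\frac{3J}{2N}\,j\sqrt{\frac{N^2-j^2}{4j^2-1}}<J,\tag{6}
$$

we obtain $\tau\le2\pi N/J$. Gates and readout thus take linear time, with neither a logarithmic factor nor a slowdown for accuracy. The same scaling holds for every chain with $u_k$ of order $J/\sqrt N$ and mode spacings at least of order $J/N$. For the uniform chain, $J_j=J$, we obtain $\tau\le\pi(N+1)^2/J$. This matches the numerical scaling of ref. [7] with a proof and with only one controlled qubit.

Linear time is optimal for any encoding. Suppose that $n>12$ bits are stored in the electrons, and that all exchange couplings are at most $J_\mathrm{max}$. If any requested bit can be read with probability 0.9 in time $T$, through arbitrary operations on $\mathrm{Q_b}$ and the resonator, then

$$
T>\frac{n-3}{33J_\mathrm{max}}.\tag{7}
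$$

Strong disorder makes some $u_k$ exponentially small, and $\tau$ then becomes exponentially long. This reflects a limit of the hardware, since no drive changes the occupation of mode $k$ faster than the rate $u_k$.

**Discussion and outlook**

One bright electron, one resonator and one drive line suffice for universal computation on an eNe chain. The couplings need not be weak or switchable, and the dark qubits need not be tuned. The construction covers both the pair and the three-electron chain of ref. [3].

The universal gates are not yet practical on the measured device. Our constants are not optimized, and the bound for the pair is about 15 µs, well beyond the lifetimes of its bright qubit and resonator. Exactness also assumes nearest-neighbor couplings and no dissipation. The amplitude required by Eq. (5) grows with the circuit size, while Eq. (1) requires it to stay below the carrier frequency.

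The pulses of Tab. 1 can be tested now. For the faster one, a drive sideband lies about 10 MHz from the resonator, and we roughly estimate an additional error of a few percent. For the slower one, the separation exceeds 30 MHz. Beyond two qubits, Eq. (4) gives a figure of merit for the design of neon traps, computable from the mode frequencies and their couplings to the bright electron.

**Methods**

**Majorana description of the chain**

Let $n_j=\sigma_j^+\sigma_j^-$ and $P=\prod_{j=1}^N(1-2n_j)$. The Jordan–Wigner operators $d_j=\sigma_j^-\prod_{l>j}(1-2n_l)$ satisfy $\sigma_1^-=Pd_1$. In terms of normal modes, the dark Hamiltonian is $\sum_k\varepsilon_kf_k^\dagger f_k$, and $Jd_1=\sum_ku_kf_k$. Define

$$
\Gamma_x=X_\mathrm{b}P,\quad\Gamma_y=Y_\mathrm{b}P,\quad\Gamma_z=Z_\mathrm{b}P,\quad m(q)=\sum_k(q_kf_k^\dagger+\bar q_kf_k),\quad q\in\mathbb C^N .
$$

These span a real space of dimension $2N+3$, in which anticommutators are scalars and define the inner product $\{M,M'\}/2$. A Majorana operator is a unit vector of this space. Rotations of $\mathrm{Q_b}$ rotate the three $\Gamma$ operators and fix $m(q)$. Note that $X_\mathrm{b}=-i\Gamma_y\Gamma_z$.

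In the interaction picture of $H_0$, Eq. (3) becomes

$$
\tfrac12\Gamma_x\sum_k(\bar\beta_kf_k-\beta_kf_k^\dagger)+\tfrac g2X_\mathrm{b}(\xi e^{i\omega_\mathrm{r}t}a^\dagger+\mathrm{h.c.}),\qquad\beta_k=u_k\xi e^{i\varepsilon_kt}.\tag{M1}
$$

The two terms commute with each other at all pairs of times. Up to a global phase, the propagator is therefore

$$
G\,\mathcal D(\alpha X_\mathrm{b}),\qquad\alpha=-\frac{ig}2\int\xi e^{i\omega_\mathrm{r}t}dt,\tag{M2}
$$

where $\mathcal D(\alpha)=e^{\alpha a^\dagger-\bar\alpha a}$. The Gaussian unitary $G$ commutes with $\Gamma_y$ and $\Gamma_z$. Under $M\mapsto GMG^\dagger$, the operator $M=z\Gamma_x+m(q)$ evolves as

$$
\dot q_k=-iu_ke^{i\varepsilon_kt}\,\xi z,\qquad\dot z=\mathrm{Im}\sum_k\bar\beta_kq_k .\tag{M3}
$$

Integrating these linear equations updates the frame at polynomial classical cost.

**Exact absorption of a mode**

Consider the auxiliary linear problem

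$$
\dot q_k=-iu_ke^{i\varepsilon_kt}\,w(t).\tag{M4}
$$

If a solution has $|q|<1$, set $z=\sqrt{1-|q|^2}$ and $\xi=w/z$. Then $(z,q)$ solves Eq. (M3), because $z\dot z=-\frac12\,d|q|^2/dt$. Dividing by the amplitude on a control site in this way is known from single-excitation state transfer [16,17].

*For every $v\in\mathbb C^N$, there is a $w$ that takes $q(0)=v$ to $q(\tau)=0$, with $|w|\le|v|$ and $|q|\le2|v|$ throughout.*

To show this, take $w(t)=-\frac i\tau\sum_l(p_l/u_l)e^{-i\varepsilon_lt}$, and let $\varepsilon=\mathrm{diag}(\varepsilon_k)$. Integration gives

$$
q(t)=v-\frac t\tau p-E(t)p,\qquad E(t)=\frac{e^{i\varepsilon t}Ce^{-i\varepsilon t}-C}{i\tau}.
$$

By Eq. (4), both $\|E(t)\|$ and $\|E(\tau)-E(t)\|$ are at most $1/3$. Choose $p=[1+E(\tau)]^{-1}v$, so that $|p|\le\frac32|v|$ and $q(\tau)=0$. Then

$$
q(t)=(1-t/\tau)\,p+[E(\tau)-E(t)]\,p
$$

has norm at most $2|v|$. The Cauchy–Schwarz inequality gives $|w|\le\tau^{-1}(\sum_lu_l^{-2})^{1/2}|p|\le|v|$. A different starting time changes only the phases of the $v_k$.

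**Conditional displacement of the resonator**

*For every $\alpha$, a pulse of duration $10|\alpha|/g+13\tau/3$ implements $G\,\mathcal D(\alpha X_\mathrm{b})$ with $G$ commuting with all three $\Gamma$ operators.*

Start from $(z,q)=(1,0)$. Apply $w=ce^{-i\omega_\mathrm{r}t}$ for a time $T_1$, where $0\le c\le1/5$. The detuning assumption gives

$$
|q|^2\le4c^2\sum_k\frac{u_k^2}{(\varepsilon_k-\omega_\mathrm{r})^2}\le4c^2 .
$$

Then absorb the remaining $q$ in time $\tau$, during which $|w|\le2c$ and $|q|\le4c$. Throughout, $z\ge3/5$ and $|\xi|\le2/3$. The final point is $(1,0)$, so $G$ fixes $\Gamma_x$.

The first segment contributes the real number $\int(c/z)\,dt\ge cT_1$ to the integral in Eq. (M2). The second contributes at most $2\tau/3$ in modulus. With $T_1=10|\alpha|/g+10\tau/3$, the displacement at $c=1/5$ has modulus at least $|\alpha|$. It is continuous in $c$ and vanishes at $c=0$, so some $c$ gives the required modulus. Multiplying $w$ by a constant phase leaves $z$ unchanged and sets the phase of the displacement.

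**Fetching Majorana operators**

*Let $M$ be a Majorana operator orthogonal to $\Gamma_y$ and $\Gamma_z$, with a nonnegative $\Gamma_x$ component. A pulse of duration at most $61\tau/3$ maps $M$ to $\Gamma_x$, fixes $\Gamma_y$ and $\Gamma_z$, and acts as the identity on the resonator.*

Write $M=\sin\chi\,\Gamma_x+\cos\chi\,m(v)$ with $|v|=1$, and set $\phi=\min(\pi/8,\ \pi/2-\chi)$. Apply the absorption pulse for the vector $v\sin\phi$. It is admissible, since

$$
|\xi|\le\frac{\sin(\pi/8)}{\sqrt{1-4\sin^2(\pi/8)}}<0.6 .
$$

This pulse maps $\cos\phi\,\Gamma_x+\sin\phi\,m(v)$ to $\Gamma_x$. Inner products are preserved, so the image of $M$ has $\Gamma_x$ component $\sin(\chi+\phi)$. After at most four such steps, each using the current $v$, the image is $\Gamma_x$. A negative initial component needs at most eight steps.

Four steps displace the resonator by $\alpha X_\mathrm{b}$ with $|\alpha|\le1.2g\tau$. Because $X_\mathrm{b}$ is conserved, a conditional displacement by $-\alpha$ cancels this exactly while fixing $\Gamma_x$. The total time is at most $4\tau+12\tau+13\tau/3=61\tau/3$.

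We can now *load* a product $A=-iM_1M_2$ of any two orthogonal Majorana operators:

1. Rotate $\mathrm{Q_b}$ so that the bright part of $M_1$ points along $+\Gamma_x$. Fetch it, and rotate it to $\Gamma_y$.
2. The image of $M_2$ is now orthogonal to $\Gamma_y$. Rotate about $y$ to align its bright part with $+\Gamma_x$. Fetch it, and rotate it about $y$ to $\Gamma_z$.

The image of $A$ is then $-i\Gamma_y\Gamma_z=X_\mathrm{b}$. Loading takes at most $122\tau/3<41\tau$.

**Logical gates**

Choose $n$ disjoint triples from an orthonormal Majorana basis. For each triple $(M_1,M_2,M_3)$, set

$$
X=-iM_2M_3,\qquad Y=-iM_3M_1,\qquad Z=-iM_1M_2 .
$$

These obey the Pauli algebra, and operators from different triples commute. We take each pair $(M_1,M_2)$ from one physical qubit, so that every logical $Z$ has a definite value in the ground state. The remaining $2N+3-2n\ge n$ basis elements supply the third members.

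A Gaussian logical gate $V$ is the update $\mathcal F\mapsto\mathcal FV^\dagger$, which proves statement 1. Loading the current images $\mathcal FM_1\mathcal F^\dagger$ and $\mathcal FM_2\mathcal F^\dagger$ proves statement 3.

After loading, $\mathcal FA\mathcal F^\dagger=X_\mathrm{b}$, and hence $\mathcal D(\alpha X_\mathrm{b})\mathcal F=\mathcal F\,\mathcal D(\alpha A)$. We can thus apply $\mathcal D(\alpha A)$ to the logical state, absorbing every factor $G$ into the frame. For commuting $A$ and $A'$ and real $\alpha$ and $\alpha'$,

$$
\mathcal D(-i\alpha'A')\,\mathcal D(-\alpha A)\,\mathcal D(i\alpha'A')\,\mathcal D(\alpha A)=e^{2i\alpha\alpha'AA'}.\tag{M5}
$$

This is an operator identity, so it holds for every resonator state. Up to a global phase we may take $|\theta|\le\pi/2$, and then $|\alpha|=|\alpha'|<1$ suffices. Each factor costs at most $122\tau/3+13\tau/3+10/g=45\tau+10/g$. This proves statement 2.

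Equation (M5) provides the rotation generated by any four orthonormal Majorana operators. Every Pauli string on the $N+1$ qubits is proportional to an even product of basis elements. Since $2N+3$ is odd, at least one element lies outside this product. If the product has four or more factors, form a quartic operator from three of them and one outside element. It anticommutes with the string, and conjugation by its $\pi/4$ rotation shortens the string by two. Every Pauli rotation therefore needs only $O(N)$ quartic gates, and these rotations generate $\mathrm{SU}(2^{N+1})$.

For $N=1$, we finish by loading the logical $\Gamma_y$ and $\Gamma_z$ and fetching the logical $\Gamma_x$. The remaining frame rotates only the two dark Majorana operators, so it is a $z$ rotation of $\mathrm{Q}_1$.

**Finite drive amplitude**

Let $K$ bound $J$, $g$, $\|h\|$, $|\omega_\mathrm{b}|$ and $|\omega_\mathrm{r}|$, and assume $K\mathcal T\ge1$ and $\Omega\gg K$. The constructed $\xi$ has $O(K\mathcal T)$ smooth pieces, on each of which $|\dot\xi|=O(K)$.

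Divide time into cells of length $\delta t$. At the start of each cell, write $\xi=(e^{i\varphi_1}+e^{i\varphi_2})/2$. Drive $\mathrm{Q_b}$ through the four orientations $e^{i\varphi_sZ_\mathrm{b}/2}$ and $e^{i\varphi_sZ_\mathrm{b}/2}X_\mathrm{b}$, with $s=1,2$, holding each for a quarter of the cell. Averaging Eq. (1) over them cancels $Z_\mathrm{b}$ and gives Eq. (3). Each change of orientation, including the ideal rotations of $\mathrm{Q_b}$, takes a time $O(1/\Omega)$.

Work in the interaction picture of $H_0$ and the drive. Let $\tilde H$ be the true Hamiltonian and $\tilde H_\mathrm{eff}$ the ideal one, and define $S(t)=\int_0^t(\tilde H-\tilde H_\mathrm{eff})\,dt'$. The operator $S$ is at most linear in $a$ and $a^\dagger$, with operator coefficients of norm

$$
O\!\left(K\mathcal T\left[K\delta t+\frac1{\Omega\,\delta t}\right]\right).
$$

For $\delta t=(K\Omega)^{-1/2}$, this is $O(K\mathcal T\sqrt{K/\Omega})$.

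Let $\psi(t)$ be the ideal state. Integrating Duhamel's formula by parts bounds the final error by

$$
\|S(\mathcal T)\psi(\mathcal T)\|+\int_0^{\mathcal T}\left(\|\tilde HS\psi\|+\|S\tilde H_\mathrm{eff}\psi\|\right)dt .
$$

This gives Eq. (5), with $\bar n=\max_t\|(a^\dagger a+1)\psi(t)\|$. Completed gates restore the resonator, and within a gate its displacement is $O(1+g\tau)$. Hence $\bar n=O(1+g^2\tau^2)$ for an initial vacuum.

**Evaluation of the operation time**

The generalized Hilbert inequality [18] states that the matrix with off-diagonal entries $1/(\varepsilon_k-\varepsilon_l)$ and zero diagonal has norm at most $\pi/\delta$, where $\delta$ is the minimum spacing. Thus $\|C\|\le\pi u_\mathrm{max}/(u_\mathrm{min}\delta)$. The chain of Eq. (6) has equal spacings $\delta=3J/N$ and equal couplings $u_k=J/\sqrt N$ [8]. This gives $\tau\le2\pi N/J$.

For the uniform chain, let $\theta_k=k\pi/(N+1)$. Up to a common frequency offset, $\varepsilon_k=2J\cos\theta_k$ and $u_k=J\sqrt{2/(N+1)}\,\sin\theta_k$. Using $\sin\theta_k\le2\sin\frac{\theta_k+\theta_l}2$ and $\left|\sin\frac{\theta_k-\theta_l}2\right|\ge\frac{|k-l|}{N+1}$, we find

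$$
|C_{kl}|\le\frac{N+1}{2J\,|k-l|\sin\theta_l}.
$$

Since $\sum_l\sin^{-2}\theta_l=N(N+2)/3$, the Frobenius norm of $C$ is at most $\pi(N+1)^2/(6J)$. The second entry in Eq. (4) is less than $(N+1)^{3/2}/J$, so $\tau\le\pi(N+1)^2/J$.

The limit on localized modes follows from $\|[H,f_k^\dagger f_k]\|=u_k$.

**Lower bound on the access time**

We combine a Lieb–Robinson estimate [19] with Nayak's theorem [20]. The latter states that $m$ qubits from which any one of $n$ bits can be recovered with probability $p>1/2$ satisfy $m\ge[1-H_2(p)]n$, where $H_2$ is the binary entropy.

Treat $\mathrm{Q_b}$, the resonator and the apparatus together as site 0, with arbitrary internal dynamics. The resonator and apparatus initially hold no information about the bits. Let $O$ be a final measurement projector on site 0. Let $O_j(t)$ be its backward evolution from time $T$ with all bonds beyond site $j$ removed. Set $r_0=1$ and $r_j=\|O_j-O_{j-1}\|$.

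The bond between sites $j-1$ and $j$ commutes with $O_{j-2}$. Duhamel's formula therefore gives $r_j(t)\le2J_\mathrm{max}\int_t^Tr_{j-1}\,dt'$. The same step bounds the difference between the full evolution and $O_{m-1}$ by $(2J_\mathrm{max}T)^m/m!$.

For $m=\max(4,\lceil11J_\mathrm{max}T\rceil)$, this difference is at most $2^{-m}\le1/16$. The first $m$ electrons alone then reveal any bit with probability above 0.83. Nayak's theorem gives $m\ge n/3$, and Eq. (7) follows for $n>12$.

**Fidelity ceiling without the resonator**

For $N=1$ and $g=0$, let $\Theta$ be complex conjugation followed by $iY_\mathrm{b}X_1$. It reverses $X_\mathrm{b}$, $Y_\mathrm{b}$, $Z_\mathrm{b}$ and $Z_1$, and preserves $X_1$ and $Y_1$. It thus reverses the traceless part of Eq. (1). Being antiunitary, it commutes with every propagator $V$ of that part.

Up to a phase, CNOT and CZ both have the form $U=e^{\pm i\pi R/4}V_0$, where $V_0$ commutes with $\Theta$. Here $R=X_1$ for CNOT and $R=Z_\mathrm{b}Z_1$ for CZ, and $R$ commutes with $\Theta$ in both cases. The traces $t_\pm$ of $VV_0^\dagger$ over the two eigenspaces of $R$ are therefore real, with $|t_\pm|\le2$. Consequently $|\mathrm{tr}\,U^\dagger V|^2=t_+^2+t_-^2\le8$. The formula $F=(4+|\mathrm{tr}\,U^\dagger V|^2)/20$ [21] gives Eq. (2).

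**Exact single-pulse gate**

Take $g=0$ and $\Delta=\omega_1-\omega_\mathrm{b}>0$; the opposite sign follows by reversing all detunings. Define $D=\sqrt{\Delta^2+4J^2}$ and $\tan2\vartheta=2J/\Delta$. The dressed bright and dark modes, labeled 1 and 2, have detunings $e_1$ and $e_2=e_1+D$ from the drive.

Apply the Jordan–Wigner transformation to both qubits. The drive then has the form of the first term of Eq. (M1), with the total parity replacing $\Gamma_x$, $\xi=\Omega$ and $u=(\cos\vartheta,\sin\vartheta)$. Writing $q=y+ix$ in the drive frame, with $e=\mathrm{diag}(e_1,e_2)$, gives

$$
\dot y=ex,\qquad\dot x=-ey-\Omega uz,\qquad\dot z=\Omega\,u\cdot x .
$$

Hence $\ddot x=-Wx$, where $W=e^2+\Omega^2uu^{\mathsf T}$. Let $f(t)=[\cos(\sqrt W\,t)]_{22}$. The $2\times2$ block of the propagator on $(x_2,y_2)$ vanishes at time $T$ if

$$
f(T)=0,\qquad\int_0^Tf\,dt=0,\qquad e_2^2\int_0^T\!\!\int_0^tf(t')\,dt'\,dt=1 .\tag{M6}
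$$

Both dark Majorana operators are then mapped into the three-dimensional bright space, as they are by iSWAP. A bright rotation matches the two images, and what remains fixes the dark operators and is another bright rotation. Since bSWAP is iSWAP conjugated by a bright $\pi$ pulse, Eq. (M6) gives the claimed gate.

To solve Eq. (M6), fix an integer $\ell$ with $\ell^2\ge\cot^2\vartheta+1/4$. For $\nu\ge0$, let $\lambda_+\in(\ell\pi,(\ell+1)\pi)$ and $\lambda_-\in((\ell-1)\pi,\ell\pi)$ be the roots of $\lambda\cot\lambda=(-1)^\ell\nu$. Set

$$
\Lambda_\pm=\sqrt{\lambda_\pm^2+\nu^2},\qquad\eta=\Lambda_+-\Lambda_-,\qquad\Pi=\Lambda_+\Lambda_- .
$$

The ratio $(\eta+\nu)/\sqrt\Pi$ equals $(\ell^2-1/4)^{-1/2}$ at $\nu=0$ and tends to 1 as $\nu\to\infty$. Some $\nu$ therefore makes it equal to $\tan\vartheta$. With either sign of $\rho=\pm\sqrt{\nu/(\eta+\nu)}$, choose

$$
e_2=\frac D{1-\rho},\qquad T=\frac{\sqrt{(\Lambda_++\nu)(\Lambda_--\nu)}}{e_2},\qquad\Omega=\frac{\sqrt{\eta(\eta+\nu)}}{T\sin\vartheta}.\tag{M7}
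$$

Then $e_1=\rho e_2$, and substitution gives

$$
T^2W+\nu^2=\begin{pmatrix}\Pi&\eta\sqrt\Pi\\ \eta\sqrt\Pi&\Pi+\eta^2\end{pmatrix}.
$$

This matrix has eigenvalues $\Lambda_\pm^2$, and its second basis vector has weights $\Lambda_\pm/(\Lambda_++\Lambda_-)$ on the two eigenvectors. Thus

$$
f(t)=\frac{\Lambda_+\cos(\lambda_+t/T)+\Lambda_-\cos(\lambda_-t/T)}{\Lambda_++\Lambda_-}.
$$

The identities $\cos\lambda_\pm=\pm\nu/\Lambda_\pm$ and $\sin\lambda_\pm/\lambda_\pm=\pm(-1)^\ell/\Lambda_\pm$ give the first two conditions of Eq. (M6). They also show that the double integral equals $T^2/[(\Lambda_++\nu)(\Lambda_--\nu)]$, which gives the third.

For the measured pair, $D/2\pi=15.792$ MHz and $\tan\vartheta=0.22265$. With $\ell=5$, the solution is $\nu=0.3495$, $\lambda_+=17.2990$ and $\lambda_-=14.1618$. The two signs of $\rho$ give the two rows of Tab. 1.

Any gate of this class takes some state with the dressed dark mode empty to a state with it full. The part of the Hamiltonian connecting these subspaces has norm at most $\Omega\sin\vartheta/2$. Every pulse therefore needs $T\ge\pi/(\Omega\sin\vartheta)$, the bound in Tab. 1.

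For decoherence we use the Lindblad model of ref. [3]. Its relaxation rates $\gamma_i/2\pi$ are 0.088 and 0.0053 MHz, and its dephasing rates $\gamma_i^\varphi/2\pi$ are 0.036 and 0.0044 MHz. We write the dephasing operator in the equivalent form $Z_i/2$, and define

$$
\gamma=\sum_i\left(\frac{\gamma_i}2+\frac{\gamma_i^\varphi}4\right),\qquad\zeta=\frac T4\sum_i\gamma_i .
$$

The no-jump Kraus operator is $e^{-\gamma T/2}$ times the propagator of $H-\frac i4\sum_i\gamma_iZ_i$. Relative to the ideal gate, its first-order Dyson term is traceless, and the higher terms have total norm at most $e^\zeta-1-\zeta$. The other Kraus operators can only increase the fidelity, so

$$
F\ge\frac{1+4e^{-\gamma T}(2+\zeta-e^\zeta)^2}5 .
$$

This gives the last column of Tab. 1.
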